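\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Stochastic Acceleration by Noise with a Rapidly Decaying Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time energy distribution of an undamped nonlinear
oscillator whose stiffness is modulated by a Gaussian noise with a spectrum
decaying like $\exp(-|\tau\varpi|^\beta)$, for any $\beta>0$ and any fixed
noise strength. The action becomes uniformly distributed below a sharp
front, which we locate together with its prefactor. For $\beta\le1$, the
frequency at the front grows as $(\ln t)^{1/\beta}$, in agreement with the
effective Markovian description. For $\beta>1$ this description fails: the
simultaneous absorption of many low frequency quanta dominates, and the
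frequency grows as $\ln t/(\ln\ln t)^{1-1/\beta}$. In particular, the
$\sqrt{\ln t}$ law predicted for a Gaussian spectrum does not hold. The
results are proved from the equation of motion, with no closure assumption.
\end{abstract}
\maketitle

A random modulation of its stiffness heats an oscillator by parametric
resonance. If the potential is steeper than a parabola, the frequency
increases with the energy, and the heating at long times depends on the far
tail of the noise spectrum. The classical theorems of stochastic averaging
\cite{averaging} concern a weak noise and a fixed range of energies, and do
not describe this regime.

Mallick and Marcq calculated the asymptotic Probability Distribution Function
(PDF) for white and for Ornstein-Uhlenbeck noise \cite{MM}. Mallick \cite{M09}
then treated spectra with a power-law tail $\varpi^{-2\sigma}$ by the
Markovian method of Carmeli and Nitzan \cite{CN}. For a potential
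$x^{2\nu}/2\nu$, he obtained $E\sim t^{\nu/[(\sigma+1)(\nu-1)]}$ and a
generalized Gamma distribution. His diffusion coefficient is given by a golden
rule: it is linear in the spectrum, evaluated at the harmonics of the motion.
Faster decays were discussed, at the level of scaling and within a second
order cumulant approximation, in \cite{M07}. The frequency was predicted there
to grow as $\ln t$ for an exponential spectrum, and as $\sqrt{\ln t}$ for a
Gaussian spectrum.

In this work, we go beyond power-law spectra and find the limiting
distribution for tails of the form $\exp(-|\tau\varpi|^\beta)$. We prove that
the golden rule gives the correct growth law if and only if $\beta\le1$, and
we obtain the law that replaces it for $\beta>1$. The latter range contains a
standard model of smooth noise, that with a Gaussian correlation function.

The mechanism has known counterparts. Multiphonon processes govern the
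relaxation of high frequency molecular vibrations \cite{NJ}. For the linear
Schr\"odinger equation in a smooth random potential, the Born approximation
gives way to scattering by complex turning points \cite{BFM}. We also borrow
several techniques: exponentially accurate averaging \cite{Neishtadt},
martingale correctors \cite{correctors}, the exponentiation of soft quanta
\cite{Weinberg}, and Coud\`ene's version of the Hopf argument \cite{Coudene}.
The main new step is a lower bound on the amplitude for absorbing $n$ quanta,
in a problem where the perturbation series has terms of both signs.

The paper is organized as follows. Section~\ref{sec:model} defines the model
and states the result. In Section~\ref{sec:dyn}, we derive a diffusion
equation with error bounds, and bound its coefficient from above. The matching
lower bound is proved in Section~\ref{sec:quanta}. In Section~\ref{sec:sol},
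we deduce the asymptotic distribution and the explicit growth laws.

\section{The nonlinear oscillator with smooth parametric noise}
\label{sec:model}

We consider the equation
\begin{equation}
 \ddot x+\mathcal U'(x)+\xi(t)\,x=0 ,
\end{equation}
where $\mathcal U\ge0$ is an even polynomial with leading term
$x^{2\nu}/2\nu$, $\nu\ge2$. The initial value of $z=(x,\dot x)$ is independent
of the noise and has a bounded density with compact support. At large energy
$E=\dot x^2/2+\mathcal U$, the frequency of the free motion is \cite{M09}
\begin{equation}
 \omega(E)\simeq\mathcal C_\nu E^{\frac{\nu-1}{2\nu}},\qquad
 \mathcal C_\nu=\sqrt{\pi\nu}\,(2\nu)^{\frac{\nu-1}{2\nu}}
 \frac{\Gamma(\frac{\nu+1}{2\nu})}{\Gamma(\frac1{2\nu})}.
\end{equation}
The noise couples to $V=x^2/2$, which oscillates at the frequency
$\Omega=2\omega(E)$. We therefore take for the angle $\phi$ twice the usual
one, and for the action $J$ the area of the region of energy at most $E$,
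divided by $4\pi$. Thus $J\propto E^{(\nu+1)/2\nu}$ at large $E$. A bar
denotes the average over the angle, and $\E$ the statistical average.

The noise is stationary, centered and Gaussian, with power spectrum
$\hat{\mathcal S}(\varpi)=\int e^{i\varpi t}\,\E[\xi(t)\xi(0)]\,\dd t
=e^{-Q(\varpi)}$. We assume that $Q$ is an even entire function, real on the
real axis, such that
\begin{equation}
 Q(\varpi)/|\tau\,\mathrm{Re}\,\varpi|^\beta\to1
 \quad\hbox{when }|\mathrm{Re}\,\varpi|\to\infty,
 \hbox{ uniformly in each horizontal strip.}
 \label{hyp}
\end{equation}
This holds for $\hat{\mathcal S}=\mathcal De^{-(\tau\varpi)^\beta}$ with
$\beta=2,4,\dots$ For arbitrary $\beta>0$, one may take for $Q$ the
convolution of $|\tau\varpi|^\beta$ with a normal density. We write
$\xi(t)=\int K(t-s)\,\dd W_s$, where $W$ is a Brownian motion and
$\hat K=e^{-Q/2}$. By Eq.~(\ref{hyp}), $K$ and its derivatives decay faster
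than any exponential.

Let us define
\begin{equation}
 \Psi(\Omega)=
 \begin{cases}
 (\tau\Omega)^\beta & (\beta\le1),\\[1mm]
 \displaystyle\min_{\varpi>0}\frac\Omega\varpi
 \left[(\tau\varpi)^\beta+3\ln\Omega\right]
 =\beta\tau\Omega\left(\frac{3\ln\Omega}{\beta-1}\right)^{1-1/\beta}
 & (\beta>1).
 \end{cases}
 \label{Psi}
\end{equation}
Let $E_*(t)$ and $J_*(t)$ be the energy and the action at which
$\Psi(\Omega)=\ln t$. We shall prove that \emph{$J(t)/J_*(t)$ converges in
distribution to the uniform law on $[0,1]$, that is,
\begin{equation}
 \lim_{t\to\infty}\mathrm{Prob}\left[E(t)\le u\,E_*(t)\right]
 =u^{\frac{\nu+1}{2\nu}}\qquad(0\le u\le1),
 \label{main}
\end{equation}
and that all the positive moments of $E(t)/E_*(t)$ converge.}

The following heuristic count, which is not used in the proof, explains
Eq.~(\ref{Psi}). A resonance can be reached with $n=\Omega/\varpi$ quanta of
frequency $\varpi$. Each has a coupling $\Omega^{-2}$, and Gaussian statistics
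supplies a factor $n!$. The rate is then of order
$n!\,[\Omega^{-4}\hat{\mathcal S}(\varpi)]^n$, with $\ln n\simeq\ln\Omega$ at
the optimum when $\beta>1$.

\section{Dynamics at high energy}
\label{sec:dyn}

We fix a small number $\eta>0$, which will be sent to zero at the very end,
and work near $\Omega=\Lambda$, where $\Lambda$ is a large integer. We put
\begin{equation}
 \Psi=\Psi(\Lambda),\qquad\delta=e^{-\Psi/2},\qquad
 L=\lceil\Psi\Lambda^\eta\rceil .
\end{equation}
The constants $c,C$ may depend on $\eta$ but not on $\Lambda$. The constant
implied by $O(\eta)$ depends on neither. We write $A\lesssim B$ if
$|A|\le\delta^{-O(\eta)}B$ for large $\Lambda$; this notation absorbs powers
of $\Lambda$. A quantity is \emph{negligible} if it is $O(\delta^M)$ for every
$M$, as is $e^{-L}$.

\subsection{Outgoing trajectories}

Measure $x$ in units of $\Lambda^{1/(\nu-1)}$ and $J$ in units of
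$\Lambda^{(\nu+1)/(\nu-1)}$. The Hamiltonian becomes
\begin{equation}
 H=\Lambda\left[H_0(J)+f(t)V(J,\phi)\right],\qquad f=\Lambda^{-2}\xi .
 \label{scaled}
\end{equation}
When $\Lambda\to\infty$, $H_0$ and $V$ converge, on a complex neighbourhood of
the circle $H_0'=1$, to the functions associated with the pure power
potential. For these, $\overline V\propto J^{2/(\nu+1)}$, and $V$ is even in
$\phi$ and monotonic on $[0,\pi]$. Hence $\overline V{}'$ and the first
harmonic $V_1$ stay bounded away from zero.

Equation~(\ref{scaled}) gives $\dot\Omega=\xi\,O(1)$ and
$\dot\phi=\Omega+\xi\,O(1/\Omega)$, where the coefficients have bounded
derivatives. We equip the plane with a Riemannian distance $d$ whose metric is
$\dd\Omega^2+\dd\phi^2$ at high energy. Two solutions driven by $\xi_1$ and
$\xi_2$ then satisfy, at all energies,
\begin{equation}
 \Big|\frac{\dd}{\dd t}d(z_1,z_2)\Big|
 \le C(1+|\xi_1|)\,d(z_1,z_2)+C|\xi_1-\xi_2| .
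 \label{gronwall}
\end{equation}
For a time interval $B$, let $\xi_B(t)=\int_BK(t-s)\,\dd W_s$. The decay of
$K$ and Gaussian concentration give, for all $q,M>0$,
\begin{equation}
 \E|\xi_B(t)|^q\le C_{q,M}\,e^{-M\,\mathrm{dist}(t,B)},\qquad
 \E\exp\Big(q\int_s^{s+\ell}|\xi_B|\,\dd t\Big)\le e^{C_q(1+\ell)} .
 \label{gauss}
\end{equation}
If $B$ is bounded, every solution driven by $\xi_B$ is therefore asymptotic to
free trajectories when $t\to\pm\infty$. The scattering map $S_B$, from the
incoming to the outgoing trajectory, is an area-preserving diffeomorphism.

For $s\ge0$, let $Z_s$ be the outgoing trajectory of the solution that starts
from $z(0)$ and is driven by $\xi_{(-\infty,s]}$, and let $I_s$ be its action.
Unlike $z(s)$, $Z_s$ is independent of the increments of $W$ after time $s$.
By Eqs.~(\ref{gronwall}) and (\ref{gauss}), the distance between $z(s)$ and
$Z_s(s)$ has all its moments bounded uniformly in $s$. It is thus enough to
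prove our result for $I_t$.

For $s\ge L$ and $0\le\ell\le L$, we have the composition rules
\begin{equation}
 Z_{s+\ell}\approx S_{[s-L,s+\ell]}\,S_{[s-L,s]}^{-1}\,Z_s,\qquad
 S_{[s-2L,s+L]}\approx S_{[s-L,s+L]}\,S_{[s-L,s]}^{-1}\,S_{[s-2L,s]} .
 \label{glue}
\end{equation}
The errors, measured at time $s$ and maximized over the initial data, have
negligible moments. To see this, cut each evolution at time $s-L/2$. By
Eqs.~(\ref{gronwall}) and (\ref{gauss}), moving the upper end of $B$ changes
the earlier part by $O(e^{-ML})$, for any $M$. The same holds for the lower
end and the later part. Once these changes are made, the extra factors in
Eq.~(\ref{glue}) cancel. The errors propagate through non-negligible forcing
only during a time $O(L)$, and are amplified by a factor with moments
$e^{O(L)}$.

\subsection{The adiabatic normal form}
\label{sec:nf}

For a function of $(\phi,t)$ with harmonics $F_m(t)$, we use the norm
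\begin{equation}
 \|F\|_\mu=\sum_me^{c|m|}\sum_{j=0}^{100}L^{-j}
 \int|\partial_\varpi^j\hat F_m|\,e^{\mu(\varpi)}\frac{\dd\varpi}{2\pi},
 \qquad
 \mu(\varpi)=\frac{1-\eta}2\,\Psi\left|\frac\varpi\Lambda\right|^{\min(\beta,1)},
\end{equation}
as well as the norm $\|F\|_0$ obtained for $\mu=0$. Since $\mu$ is
subadditive, both are algebra norms. Equation~(\ref{Psi}) implies
$2\mu\le(1-\eta)(|\tau\varpi|^\beta+3\ln\Lambda)$, so that
$|\partial^j\hat K|e^\mu\le C\Lambda^{3(1-\eta)/2}e^{-c|\varpi|^\beta}$.

We call \emph{block} the increments of $W$ on an interval $B$ of length $L$,
and choose the origin of time within $O(L)$ of $B$. A block is \emph{good} if
\begin{equation}
 \|\xi_B\|_0\le C\sqrt L,\qquad
 \|\xi_B\|_\mu\le C\sqrt L\,\Lambda^{3(1-\eta)/2}.
 \label{good}
\end{equation}
From $\hat\xi_B=\hat K\int_Be^{i\varpi s}\dd W_s$, the means of the two norms
obey such bounds. By Plancherel's identity, their Lipschitz constants with
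respect to the white noise obey them without the factor $\sqrt L$. By Gaussian
concentration, a block (or a part of a block) is therefore good except with
negligible probability. For the sum of at most three good blocks,
$\|f\|_\mu\le\Lambda^{-\eta/2}$.

Let $\chi(w)$ be smooth and even, equal to $1$ for $|w|\le1-2\eta$ and to $0$
for $|w|\ge1-\eta$. Let $\mathcal M$ multiply the component
$e^{im\phi-i\Lambda wt}$ by $m\chi(w)/[mH_0'(I)-w]$ if $m\neq0$, and by zero
if $m=0$. This operator is bounded in both norms for complex $I$ with
$|H_0'(I)-1|<\eta/2$. For $\|f\|\le c$, the equation
\begin{equation}
 p=-\mathcal MN,\qquad N=H_0(I+p)-H_0(I)-H_0'(I)\,p+f\,V(I+p,\phi)
 \label{fixed}
\end{equation}
is a contraction. Its solution is holomorphic in $(I,f)$, and
$\|p\|+\|N\|\le C\|f\|$. The primitive $\Sigma$ of $p$ in $\phi$, with
$\overline\Sigma=0$, satisfies
\begin{equation}
 \Lambda^{-1}\partial_t\Sigma+H_0(I+p)+fV(I+p,\phi)=H_0(I)+\overline N+R,
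 \qquad R=(1-\chi)(N-\overline N).
 \label{HJ}
\end{equation}
Hence the canonical transformation $J=I+p$, $\psi=\phi+\partial_I\Sigma$,
which tends to the identity when $t\to\pm\infty$, leads to the Hamiltonian
$\Lambda(H_0+\overline N+R)$.

The remainder contains only frequencies above $(1-2\eta)\Lambda$. For good
blocks, we deduce that $R\lesssim\delta\,(1+|t|/L)^{-100}$, and similarly for
its derivatives in $I$ and $\psi$. Integrating the equations of motion, we
find
\begin{equation}
 S_B(I,\psi)=(I+a,\ \psi+\Theta(I)+b),\qquad
 \Theta=\Lambda\int\partial_I\overline N\,\dd t,\qquad
 \|a\|_{C^{20}}+\|b\|_{C^{20}}\lesssim\delta .
 \label{scatt}
\end{equation}
Up to an error $\lesssim\delta^2$, the kick $a$ is the integral of
$-\Lambda\partial_\psi R$ along the motion with $R=0$. Thus
$\overline a\lesssim\delta^2$, and the first harmonic of $a$ is, with the same
accuracy,
\begin{equation}
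 X=\Lambda\int\overline{R\,\partial_\phi Y}\,\dd t,\qquad
 Y=e^{i(\theta-\psi)},\qquad
 \theta=\Omega t+\Lambda\int_{-\infty}^t\partial_I\overline N\,\dd t' .
 \label{X}
\end{equation}
Here $\Omega=\Lambda H_0'(I)$ and the average is over $\phi$. For real $I$,
these formulae define holomorphic functionals of a complex forcing $\xi$. On
the ball $\|\xi\|_0\le C\Lambda^{3/4}$ we have
$|\mathrm{Im}\,\theta|\le CL\Lambda^{-1/4}$, and therefore
\begin{equation}
 |X|+|e^{i\Theta}|\le e^{o(\Psi)} .
 \label{apriori}
\end{equation}

\subsection{Diffusion equation for the action}

The first rule in Eq.~(\ref{glue}) defines a Markov chain for the trajectory
and the last block $W_0$, with a fresh block $W_1$ at each step. We replace
bad blocks by zero, and read the angle at the end of the last block. By
Eq.~(\ref{scatt}), one step has the form
\begin{equation}
 (I,\psi,W_0)\mapsto(I+a,\ \psi+\vartheta+b,\ W_1),\qquad
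 \vartheta=\Omega L+\Theta[\xi_0+\xi_1]-\Theta[\xi_0],
\end{equation}
where $\xi_j$ is generated by $W_j$, and again $a,b\lesssim\delta$ and
$\overline a\lesssim\delta^2$. Let $\mathcal T$ be the transition operator,
and $\mathcal P$ the operator obtained by setting $a=b=0$.

We first show that $\mathcal P$ mixes the phase. Let $g$ be the increment of
$W_1$ on a unit interval. With probability at least $1/2$, the rest of this
block is such that it is good for all $|g|\le1$. We have
$\Theta=\Lambda^{-1}\overline V{}'\int\xi\,\dd t
+O(\Lambda^{-3}L\|\xi\|_0^2)$. By Cauchy's estimate, the $g$-derivative of
$\vartheta(W_0,W_1)+\vartheta(W_1,W_2)$ is then
$\Lambda^{-1}[\overline V{}'\hat K(0)+o(1)]$. Given $W_0$ and $W_2$, the law
of this sum thus has a component of weight $c$ that is a mixture of uniform
laws on intervals of length $c/\Lambda$. Consequently $\mathcal P^2$ contracts
every nonzero harmonic, in the supremum norm, by a factor $1-c\Lambda^{-2}$.
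On the zeroth harmonic, $\mathcal P$ is the average over the block. It follows
that, on functions of zero mean, $(1-\mathcal P)^{-1}$ maps $C^{r+2}$ to $C^r$
in $(I,\psi)$ with a norm bounded by a power of $\Lambda$.

We now define a corrector $u\lesssim\delta$, a martingale increment $m$, and
the diffusion coefficient:
\begin{equation}
 u=(1-\mathcal P)^{-1}\E[a-\overline a\,|\,W_0],\qquad
 m=a-\overline a+u^+-u,\qquad
 D_\Lambda(I)=\frac{\E\,\overline{m^2}}{2L}.
 \label{defD}
\end{equation}
The superscript $+$ means evaluation at $(I,\psi+\vartheta,W_1)$. In
particular,
\begin{equation}
 \|D_\Lambda\|_{C^{10}}\lesssim\delta^2 .
 \label{upper}
\end{equation}
Let $F(I)$ be a test function whose derivative is supported in the
\emph{band} $|\Omega-\Lambda|<1$. Up to an error
$\lesssim\delta^3\|F'\|_{C^2}$, Taylor's formula gives
\begin{equation}
 (\mathcal T-1)(F+F'u)=F''\,\E\big[\tfrac12a^2+au^+\,\big|\,W_0\big]
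 +F'\,\E\big[\overline a+a(\partial_Iu)^++b(\partial_\psi u)^+\,\big|\,W_0\big].
\end{equation}
Applying $(1-\mathcal P)^{-1}$ to the fluctuations of the two coefficients, we
obtain a second corrector which replaces them by their means. The first mean
is $LD_\Lambda$ up to an error $\lesssim\delta^3$, because
$\E\,\overline{m^2}=\E\,\overline{(a-\overline a+u^+)^2}-\E\,\overline{u^2}$.
The corrected function $\tilde F$ thus satisfies
\begin{equation}
 \tilde F-F\lesssim\delta\|F'\|_{C^2},\qquad
 (\mathcal T-1)\tilde F-L\,(D_\Lambda F''+B_\Lambda F')
 \lesssim\delta^3\|F'\|_{C^2},
 \label{gen}
\end{equation}
with a drift $B_\Lambda(I)$ such that $\|B_\Lambda\|_{C^1}\lesssim\delta^2$.

The drift is fixed by Liouville's theorem. As the maps preserve area, the
integral of $(\mathcal T-1)\tilde F$ over the plane and over $W_0$ vanishes.
Hence $\int(B_\Lambda-D_\Lambda')F'\,\dd I\lesssim\delta^3\|F'\|_{C^2}$.
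Taking for $F'$ a bump of unit mass and width $\delta^{1/4}$, we get
$B_\Lambda-D_\Lambda'\lesssim\delta^{9/4}$.

We sum Eq.~(\ref{gen}) over the blocks. Outside a negligible event, the action
moves by $\lesssim\delta$ within a block when it is near the band, and does
not cross the band otherwise, by Eqs.~(\ref{glue}) and (\ref{scatt}). For
$s\le L$, $Z_s$ lies below the band outside a negligible event: the normal
form for $\xi_{[-L,s]}$ shows that a solution which comes near the band has
$\Omega>\Lambda/2$ at all times, and cannot pass through $z(0)$. We obtain,
for all $0\le s\le t$,
\begin{equation}
 \E F(I_t)-\E F(I_s)-\int_s^t\E\,(D_\Lambda F')'(I_{s'})\,\dd s'
 \lesssim\|F'\|_{C^2}\left[\delta+(t-s)\,\delta^{9/4}\right].
 \label{FP}
\end{equation}

\section{Absorption of many quanta}
\label{sec:quanta}

Equation~(\ref{FP}) is useful only if $D_\Lambda$ is not much smaller than
$\delta^2$. We prove in this section that, at every point of the band,
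\begin{equation}
 D_\Lambda\ge\delta^{2+O(\eta)} .
 \label{lower}
\end{equation}

\subsection{Resonant amplitudes}

In this subsection and the next one, the unit of time is $1/\Omega$, so that
$H=H_0+fV$ with $H_0'(I)=1$. Take $f=\sum_{i=1}^n\epsilon_ie^{-iw_it}$, where
$\sum w_i=1$ and the $\epsilon_i$ are commuting variables with
$\epsilon_i^2=0$. Equation~(\ref{fixed}) becomes a finite recursion. Its terms
are labelled by subsets $B$ of the $n$ quanta and have frequency
$w_B=\sum_{i\in B}w_i$. In $\theta$, the time integral is a division by
$-iw_B$.

We may now choose the cutoff $\chi_B$ separately for each subset, keeping
$\chi_B=0$ for the full set. Let $G_n(w)$ be the coefficient of
$\epsilon_1\cdots\epsilon_ne^{i\phi-it}$ in $N$ when $\chi_B=1$ for all proper
subsets. For example, $G_1=V_1$. We need two properties of these amplitudes.

\emph{Independence of the cutoff.} Let $\mathcal F$ be a family of subsets,
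stable under enlargement, any two of which intersect. If $\chi_B=1$ for
$B\notin\mathcal F$, then
\begin{equation}
 G_n=[\epsilon_1\cdots\epsilon_n]\ i\,\overline{R\,\partial_\phi Y},
 \label{inv}
\end{equation}
where the brackets extract a coefficient. This is clear for the cutoff that
defines $G_n$. The terms labelled by $\mathcal F$ form an ideal of square
zero. It contains $R$, and also the variations $\Delta\Sigma$ and $\Delta Y$
caused by a change of cutoff. Put
$\mathcal L=\partial_t+\partial_JH(I+p,\phi,t)\,\partial_\phi$. Differentiating
Eq.~(\ref{HJ}) in $I$ gives $\mathcal L(\psi-\theta)=\partial_IR$, so
$\mathcal LY$ belongs to the ideal. Subtracting the two versions of
Eq.~(\ref{HJ}) gives $\mathcal L\Delta\Sigma=\Delta\overline N+\Delta R$.
Therefore
\begin{equation}
 \Delta\,\overline{R\,\partial_\phi Y}
 =\overline{(\mathcal L\Delta\Sigma)\,\partial_\phi Y}
 =\partial_t\,\overline{\Delta\Sigma\,\partial_\phi Y}
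 -\overline{\Delta\Sigma\,\partial_\phi\mathcal LY}.
\end{equation}
The last term is zero. The coefficient of $\epsilon_1\cdots\epsilon_n$ in
$\overline{\Delta\Sigma\,\partial_\phi Y}$ is constant in time, because
$\sum w_i=1$. This proves Eq.~(\ref{inv}).

\emph{Upper bound.} Suppose that the $w_i$ are complex, lie in a common sector
of opening $3\pi/4$, and satisfy $|w_i|\ge c/n$. Then $G_n$ is holomorphic and
\begin{equation}
 |G_n(w)|\le n!\,C^n .
 \label{tree}
\end{equation}
Indeed, the sector contains $1$, $w_B$ and $1-w_B$. The multipliers
$m/(m-w_B)$ are thus bounded by $Cn/(n-|B|)$. Expand the recursion in trees.
Since $N$ has no term linear in $p$ without a factor $f$, the subsets that
carry multipliers in a tree are distinct, and nested or disjoint. There are at
most $2n$ of them, and those with $|B|>n/2$ have distinct sizes. The product
of the multipliers is therefore at most $C^nn^n/n!\le C'^n$. With unit
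multipliers, the sum of the absolute values of the trees is at most $n!\,C^n$,
by the analytic implicit function theorem applied to the majorant of
Eq.~(\ref{fixed}).

\subsection{A lower bound on the amplitudes}

Call $w$ \emph{balanced} if the $w_i$ are positive and
$\max w_i\le(1+\eta)\min w_i$. We claim that, for every large integer $j_0$,
\begin{equation}
 |G_n(w)|\ge n!\,C^{-n}\quad
 \hbox{for some }n\in[j_0,(1+2\eta)j_0]\hbox{ and some balanced }w .
 \label{amp}
\end{equation}
The proof is an induction with two steps. We add soft quanta to a
configuration of ``hard'' quanta whose amplitude is under control, and then
equalize the frequencies by analytic continuation. Let $M$ be a large integer.
Assume that a balanced $w^0$ and an integer $j_0$ satisfy
\begin{equation}
 |G_r(w^0)|\ge r!\,e^{-\eta Mr/2},\qquad j_0\ge Mr .
 \label{ind}
\end{equation}
The constants in the two steps do not depend on $M$, $r$ or $j_0$.

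\emph{Adding soft quanta.} Fix a small $\alpha_0\le1/80$, put
$v=\alpha_0/j_0$, and take
\begin{equation}
 f=\sum_{i=1}^r\epsilon_i\,e^{-i(1-\alpha)w_i^0t}+\lambda e^{-ivt},
 \qquad\alpha\in\mathbb C,\quad|\alpha|\le8\alpha_0 .
\end{equation}
Set $\chi=1$ for terms with at most $r/2$ hard quanta and at most $1/(8v)$
soft ones, and $\chi=0$ otherwise. The retained frequencies have modulus less
than $3/4$, so $\mathcal M$ is uniformly bounded. We solve Eq.~(\ref{fixed})
in the algebra of absolutely convergent series with radii $|\epsilon_i|=c/r$
and $|\lambda|=\rho\le c$.

In $i(\theta-t)$, the terms that contain a hard quantum are divided by a
frequency of modulus at least $c/r$, and have total norm at most $Cr$. The
other terms sum to $\kappa\lambda e^{-ivt}/v+O(\rho^2/v)$, where
$\kappa=-\overline V{}'\ne0$. At $t=0$, we therefore have
\begin{equation}
 [\epsilon_1\cdots\epsilon_r]\ i\,\overline{R\,\partial_\phi Y}
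 =e^{\kappa\lambda/v}\sum_{l\ge0}A_l(\alpha)\lambda^l,\qquad
 |A_l(\alpha)|\le r!\,C^re^{C\rho^2/v}\rho^{-l},
\end{equation}
with $A_l$ holomorphic and $C$ independent of $\alpha_0$. We extract the
coefficient of $\lambda^j$ at the resonance $\alpha=jv$, and apply
Eq.~(\ref{inv}) to the family of subsets with more than $r/2$ hard quanta. For
$0\le j\le2j_0$, this gives
\begin{equation}
 G_{r+j}\big((1-jv)w^0,v,\dots,v\big)=\Big(\frac\kappa v\Big)^jA(jv),\qquad
 A(\alpha)=\sum_{l=0}^{2j_0}\frac{A_l(\alpha)}{\kappa^l}
 \prod_{i=0}^{l-1}(\alpha-iv).
 \label{soft}
\end{equation}
(In the last product, $i$ is an integer index.) In particular,
$A(0)=G_r(w^0)$. Choose $\rho=20\alpha_0/|\kappa|$, and then $\alpha_0$ so
small that $\rho\le c$ and $C\rho^2/v\le\eta j_0/20$. On the disc
$|\alpha|\le8\alpha_0$, we obtain $|A|\le2\,r!\,C^re^{\eta j_0/20}$.

We interpolate $A$ at the points $jv$ with $j_0\le j\le(1+\eta)j_0$. They lie
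in $[\alpha_0,2\alpha_0]$ and their number is $k\ge\eta j_0$. By Hermite's
contour formula, the interpolation error at $\alpha=0$ is at most
$3^{-k}\sup|A|\le2\,r!\,C^re^{-\eta j_0}$. For large $M$, this is less than
$|A(0)|/2$, by Eq.~(\ref{ind}). The absolute values of the Lagrange weights
sum to at most $(4j_0)^{k-1}/(k-1)!\le e^{4j_0}$. Hence
$|A(jv)|\ge r!\,e^{-5j_0}$ at one of the points. For this $j$, and $n=r+j$,
the amplitude (\ref{soft}) has modulus at least $n!\,C^{-n}$, since
$n!\le2^nr!\,(2j_0)^j$.

\emph{Equalizing the frequencies.} With the same $j$, consider
\begin{equation}
 \gamma(\zeta)=\frac1{n!}\,G_n\Big(\frac{w^0}{1+\zeta},
 \frac{\zeta/j}{1+\zeta},\dots,\frac{\zeta/j}{1+\zeta}\Big),\qquad
 |\arg\zeta|<\frac{3\pi}4,\quad\frac{\alpha_0}2<|\zeta|<\frac{8j_0}r .
\end{equation}
By Eq.~(\ref{tree}), $|\gamma|\le C^n$ in this domain. We have just shown that
$|\gamma|\ge C^{-n}$ at $\zeta_0=jv/(1-jv)\in[\alpha_0,1]$. The frequencies
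are balanced when $\zeta$ lies on the segment
$j\min_iw^0_i\cdot[1,1+\eta]$, where $\zeta$ is of order $j_0/r$.

In the variable $\ln\zeta$, the domain is a rectangle of width $3\pi/2$. The
harmonic measure of the segment, seen from $\zeta_0$, is thus at least
$c(j_0/r)^{-2/3}$. Since $\ln|\gamma|$ is subharmonic, there is a point of the
segment at which
\begin{equation}
 |G_n|\ge n!\,\exp\big[-Cn\,(j_0/r)^{2/3}\big].
 \label{step}
\end{equation}
The induction closes because the exponent $2/3$ is less than one. Fix $M$ such
that $CM^{2/3}\le\eta M/2$, $M\ge1/\eta$ and $|V_1|\ge e^{-\eta M/2}$.
Starting from $r=1$ and taking $j_0=Mr$, we obtain an infinite sequence of
values of $r$ that satisfy Eq.~(\ref{ind}), with consecutive ratios at most
$2M$. For any large $j_0$, one of them has $M\le j_0/r\le2M^2$.
Equation~(\ref{step}) then gives Eq.~(\ref{amp}).

\subsection{Wave packets}

We return to the original unit of time. Let $X_{\max}$ be the supremum of
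$|X[K*h]|$ over complex functions $h$ supported in $[-L/2,L/2]$ with
$\|h\|_2^2\le L/2$. We show that
\begin{equation}
 X_{\max}\ge\delta^{1+O(\eta)} .
 \label{Xmax}
\end{equation}
The linear term of $X$ is $-i\Lambda^{-1}V_1\hat K(\Omega)\hat h(\Omega)$. For
$\beta\le1$, Eq.~(\ref{Xmax}) follows from this and from Cauchy's estimate.

Suppose that $\beta>1$. If the $\hat f_i$ are smooth with compact support in
$(0,\infty)$, Eq.~(\ref{inv}) applies to the cutoff of Section~\ref{sec:nf},
with $\mathcal F=\{B:w_B>1/2\}$. The $n$-th differential of $X$ at $f=0$ is
therefore
\begin{equation}
 X^{(n)}[f_1,\dots,f_n]=-2\pi i\,\Omega\int
 \delta_{\rm Dirac}\Big(\Omega-\sum_i\varpi_i\Big)\,G_n(\varpi/\Omega)
 \prod_i\hat f_i(\varpi_i)\frac{\dd\varpi_i}{2\pi}.
\end{equation}
We use Eq.~(\ref{amp}) with $j_0=\lceil\Lambda/\varpi_*\rceil$, where
$\varpi_*=\tau^{-1}[3\ln\Lambda/(\beta-1)]^{1/\beta}$ realizes the minimum in
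Eq.~(\ref{Psi}). Note that $C^n=e^{o(\Psi)}$.

Let $\varrho$ be a bump function of Gevrey order $q=1+\eta/2$, equal to $1$ on
$[1,1+\eta]$ and supported in $[1-\eta,1+2\eta]$. Define
\begin{equation}
 \Phi(\sigma)=\int G_n\Big(y\Big/\sum_iy_i\Big)
 \prod_i\varrho(y_i)\,e^{i\sigma_iy_i}\,\dd y_i .
\end{equation}
The bound (\ref{tree}) holds on the polydisc $|y_i-1|\le1/2$. Integration by
parts then gives $|\Phi|\le n!\,C^n\exp(-c\sum|\sigma_i|^{1/q})$. By Fourier
inversion and Eq.~(\ref{amp}), $\int|\Phi|\ge n!\,C^{-n}$. Since
$\int|\Phi|\le\sup|\Phi|^{1/2}\int|\Phi|^{1/2}$, there is a $\sigma$ with
$|\Phi(\sigma)|\ge n!\,C^{-n}$, and necessarily $|\sigma_i|\le Cn^q$. A bound
of the same form holds for the integral over one of the slices $\sum y_i=s$,
where $s=n[1+O(\eta)]$. The packets
\begin{equation}
 \hat f_i(\varpi)=\varpi_0^{-1}\varrho(\varpi/\varpi_0)\,
 e^{i\sigma_i\varpi/\varpi_0},\qquad
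 \varpi_0=\Omega/s=\varpi_*[1+O(\eta)],
\end{equation}
thus satisfy $|X^{(n)}[f_1,\dots,f_n]|\ge n!\,C^{-n}$.

These packets are produced by $\hat h_i=\Lambda^2\hat f_i/\hat K$, for which
$\|h_i\|_2\le\Lambda^2e^{[1+O(\eta)](\tau\varpi_*)^\beta/2}$. Each $h_i$ is
centered at a time $o(L)$. Its tail outside $[-L/2,L/2]$ is
$O(\Lambda^Ce^{-cL^{1/q}})$, which is negligible. By Eq.~(\ref{apriori}),
$X^{(n)}$ has norm $e^{O(\Psi)}$, so these tails can be removed. Cauchy's
estimate on a polydisc now gives
$|X^{(n)}|\le X_{\max}(n\max\|h_i\|_2/\sqrt{L/2})^n$. As $L\ge\Lambda$, we
conclude that
\begin{equation}
 X_{\max}\ge C^{-n}\exp\Big\{-\frac n2[1+O(\eta)]
 \big[(\tau\varpi_*)^\beta+3\ln\Lambda\big]\Big\}=\delta^{1+O(\eta)} .
\end{equation}

\subsection{The diffusion coefficient}

It remains to relate these special forcings to typical realizations of the
noise. Put $\varepsilon=\sqrt{LD_\Lambda}+\delta^{3/2}$. The sum of two
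consecutive martingale increments (\ref{defD}) has mean square $4LD_\Lambda$,
and the intermediate corrector cancels from it. By the second rule in
Eq.~(\ref{glue}), its first harmonic equals, up to a phase and to an error
$\lesssim\delta^2$,
\begin{equation}
 X+c_0(W_0)+c_2(W_2)\,e^{i\Theta},
\end{equation}
outside a negligible event. Here $X$ and $\Theta$ are evaluated at
$\xi_0+\xi_1+\xi_2$, and $c_0,c_2$ depend only on the blocks indicated. To
eliminate $c_0$ and $c_2$, we take three independent copies of $W_1$ with the
same $W_0$ and $W_2$. Let $\Xi$ be the determinant with rows
$(1,e^{i\Theta},X)$, one for each copy. It is a holomorphic functional of five
blocks, and $\|\Xi\,1_{\rm good}\|_{L^2}\le C\varepsilon$.

We now propagate this bound to deterministic arguments. On each unit interval
of each block, expand the white noise in normalized Legendre polynomials
$e_{l,k}$, where $l$ labels the interval and $k$ is the degree. Call $g$ the
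vector of Gaussian coordinates and $g'$ an independent copy. Let $T$ be the
diagonal operator with entries $\Lambda^{-1}(k+1)^{-1/\eta}$. Since $K$ is a
Schwartz function, all the Schwartz seminorms of $K*e_{0,k}$ decay faster than
any power of $k$. Parseval's identity for the sum over $l$ then gives, for
$\mathrm{Re}\,s\ge-1/8$ and any coordinates $y$,
\begin{equation}
 \|K*T^sy\|_0\le C\Lambda^{1/8}\sum_k(k+1)^{-2}
 \Big(\sum_l|y_{l,k}|^2\Big)^{1/2}.
 \label{Ts}
\end{equation}
For $y=g'$, the $L^{4L}$ norm of the right-hand side is at most
$C\Lambda^{1/8}\sqrt L\ll\Lambda^{3/4}$.

Let $\Pi$ be the Taylor polynomial of $\Xi$ of degree $L$. By
Eq.~(\ref{apriori}), $\Xi-\Pi$ is negligible when the five forcings satisfy
$\|\xi\|_0\le\Lambda^{3/4}/2$. Moreover,
$|\Pi|\le e^{o(\Psi)}\max(1,\Lambda^{-3/4}\|\xi\|_0)^L$ everywhere. Hence
$\|\Pi\|_{L^4}\le e^{o(\Psi)}$, and $\|\Pi\|_{L^2}\le C\varepsilon$. For a
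complex vector $h$ with $\|h\|_2^2\le L$, consider the holomorphic function
\begin{equation}
 \varphi(s)=\E\,\Pi\big(g+T^s(h+ig')\big),\qquad
 -1/8\le\mathrm{Re}\,s\le\eta .
\end{equation}
By Eq.~(\ref{Ts}), it is bounded by $e^{o(\Psi)}$ in this strip. Because the
law of $g+ig'$ is invariant under multiplication by a phase,
$\varphi(0)=\Pi(h)$. On the line $\mathrm{Re}\,s=\eta$, we use the
Cameron-Martin inequality
$|\E\,\Pi(g+y)|\le\|\Pi\|_{L^2}\,e^{\|y\|_2^2/2}$, which holds for complex
$y$. It gives
\begin{equation}
 |\varphi(s)|\le C\varepsilon
 \exp\big(\|T^\eta h\|_2^2+2\,\mathrm{tr}\,T^{2\eta}\big)
 \le C\varepsilon\,e^{CL\Lambda^{-2\eta}}=\varepsilon\,e^{o(\Psi)} .
\end{equation}
The three lines theorem yields
$|\Xi(h)|\le e^{o(\Psi)}\varepsilon^{1/(1+8\eta)}$.

Finally, set $W_0$, $W_2$ and the first copy of $W_1$ to zero. Take for the
second copy the signal $\epsilon$ times the indicator of an interval of length
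$2\pi/\Omega$, and for the third any $h$ allowed in the definition of
$X_{\max}$. For the second copy, $X=O(\epsilon^2)$, whereas
$\partial_\epsilon\Theta=2\pi\overline V{}'\hat K(0)/(\Lambda\Omega)$ at
$\epsilon=0$. Thus
$\partial_\epsilon\Xi=i\,\partial_\epsilon\Theta\;X[K*h]$ at $\epsilon=0$.
Cauchy's estimate gives
$X_{\max}\le e^{o(\Psi)}\varepsilon^{1/(1+8\eta)}$. Together with
Eq.~(\ref{Xmax}), this proves Eq.~(\ref{lower}).

\section{Long-time behaviour}
\label{sec:sol}

\subsection{Escape from bounded energies}

Perturbation theory gives no information at low energy. There, we only need
to know that
\begin{equation}
 \mathrm{Prob}[I_t\le J_1]\to0\quad\hbox{for every fixed }J_1 .
 \label{escape}
\end{equation}
The joint flow of $z$ and of the shifted white noise preserves the product of
the area and the Wiener measure. It defines a unitary group $U_t$.
Equation~(\ref{escape}) will follow if $U_t\to0$ weakly, which we prove by
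the method of \cite{Coudene}.

Consider bounded Lipschitz observables $F$, compactly supported in $z$, that
depend on finitely many increments of $W$. They are dense in $L^2$. Let
$\mathcal E_\pm$ be the closed span of the weak limit points of $U_tF$ when
$t\to\pm\infty$. A vector $G$ is orthogonal to $\mathcal E_+$ if and only if
$(U_tG,G)\to0$; for sufficiency, decompose $F$ along the cyclic subspace of
$G$. This condition is even in $t$, so $\mathcal E_+=\mathcal E_-$.

Let $h$ be real, smooth and compactly supported. Define a map $\mathcal W_\pm$
by adding $h$ to the white noise, and by moving $z$ so that the new solution
approaches the old one faster than exponentially when $t\to\pm\infty$. This is
possible because $K*h$ decays faster than exponentially, while the derivatives
of the flow grow at most exponentially. These maps are smooth and
area-preserving in $z$, and nonsingular by the Cameron-Martin theorem. Since
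$(U_tF)\circ\mathcal W_\pm-U_tF\to0$ pointwise and boundedly, every
$G\in\mathcal E_\pm$ is invariant under both maps.

The map $\mathcal W_+^{-1}\mathcal W_-$ leaves the noise unchanged. To first
order in $h$, it is the flow generated, up to a sign, by the Hamiltonian
$\frac12\int(K*h)(t)\,x(t;z)^2\,\dd t$. For almost every noise, and for a
countable dense set of $h$, $G$ is therefore annihilated by these Hamiltonian
vector fields, in the sense of distributions.

These fields span the plane at every $z\ne0$. Otherwise, a nonzero solution
$x_1$ of the linearized equation would satisfy $K*(xx_1)=0$, where $xx_1$
grows at most exponentially. For an integer $k>\beta/2$, the function
$e^{-(\epsilon\varpi)^{2k}}/\hat K$ is the Fourier transform of a kernel that
decays faster than exponentially, by Eq.~(\ref{hyp}). Convolving with it and
letting $\epsilon\to0$, we would get $xx_1\equiv0$. This is impossible, since
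both factors have isolated zeros. Hence $G$ does not depend on $z$. Being
square integrable, it vanishes, and Eq.~(\ref{escape}) is proved.

\subsection{The asymptotic distribution}

We now use the unscaled action. Let $\chi_\Lambda$ be a partition of unity
subordinate to the bands with $\Lambda$ large. We complete it by one function
at low energy, to which we assign the coefficient $1$, and put
$1/D=\sum\chi_\Lambda/D_\Lambda$. By Eqs.~(\ref{upper}) and (\ref{lower}),
\begin{equation}
 \ln D=-[1+O(\eta)]\,\Psi(\Omega)\quad\hbox{at high energy.}
 \label{D}
\end{equation}
Let $g$ be a smooth probability density with compact support in $(0,\infty)$.
Consider the driftless diffusion $y_s$ with generator $D\partial^2$, absorbed
at zero, with initial density $q_0(I)=g(I/J_*)/J_*$, where $J_*=J_*(t)$. Its
density $q_s$ obeys $\partial_sq=(Dq)''$. The function
$F_s(I)=1-\int_I^\infty q_s$ obeys $\partial_sF=(DF')'$. The Green function of
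Brownian motion and the energy inequality give
\begin{equation}
 D(I)\int_0^\infty q_s(I)\,\dd s\le I,\qquad
 \int Dq_s^2\,\dd I\le\frac{CJ_*}s .
 \label{green}
\end{equation}
We claim that
\begin{equation}
 \E F_0(I_t)-\E F_t(I_0)\to0 .
 \label{dual}
\end{equation}
We subtract from the left-hand side the vanishing integral
$\int_0^t\E[(DF_s')'-\partial_sF_s](I_{t-s})\,\dd s$. We then split $F$ into
pieces $F^\Lambda$ with derivatives $\chi_\Lambda Dq/D_\Lambda$, so that
$\sum D_\Lambda(F^\Lambda)'=DF'$.

For a given band, cut time into intervals of length $\ell=\delta^{-3/2}$.
Equations~(\ref{upper}) and (\ref{lower}) show that the equation for $q$ is,
after rescaling, uniformly parabolic with uniformly regular coefficients on
cylinders of width $\delta^{O(\eta)}$ and duration $\delta^{-2+O(\eta)}$.
Interior parabolic estimates bound the derivatives of $q$ by its mean on such
a cylinder and, near $s=0$, by the bounded derivatives of $q_0$. From
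Eq.~(\ref{green}), we deduce
\begin{equation}
 \sum_{\rm intervals}\ell\,\sup\|q_s\|_{C^4({\rm band})}\lesssim\delta^{-2}.
\end{equation}
On each interval, we apply Eq.~(\ref{FP}) to $F^\Lambda$, frozen in time, and
to $\partial_sF^\Lambda$. Since
$\|\partial_sq\|_{C^2}\lesssim\delta^2\|q\|_{C^4}$, the interval contributes
\begin{equation}
 \lesssim\big(\delta+\ell\delta^{9/4}+\ell^2\delta^4\big)\sup\|q_s\|_{C^4}
 \lesssim\ell\,\delta^{9/4}\sup\|q_s\|_{C^4}.
\end{equation}
The whole band thus contributes $\lesssim\delta^{1/4}$, uniformly in $t$. The
sum over $\Lambda>\Lambda_1$ is arbitrarily small if $\Lambda_1$ is large.

The remaining piece of $F$ is, after subtraction of a function of $s$ alone,
supported in a fixed interval $[0,J_1]$. Writing $\|q\|$ for the $C^2$ norm on
this interval, we bound its contribution by a constant times
\begin{equation}
 \|q_0\|+\|q_t\|+\int_0^t\|q_s\|\,\mathrm{Prob}[I_{t-s}\le J_1]\,\dd s .
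\end{equation}
The first term vanishes for large $t$. Parabolic regularity and
Eq.~(\ref{green}) show that $\int_0^\infty\|q_s\|\,\dd s$ is bounded and that
$\sup_{s\ge t/2}\|q_s\|\to0$. By Eq.~(\ref{escape}), the expression tends to
zero. This proves Eq.~(\ref{dual}).

We also have $\E F_t(I_0)-F_t(0)\to0$, and $F_t(0)$ is the probability that
$y$ is absorbed before time $t$. By Eq.~(\ref{D}), there are levels
$J_\pm=[1\pm O(\eta)]J_*$ such that $D\ge t^{c-1}$ below $J_-$ and $D\le1/t$
above $J_+$. Recall that $J_*$ grows at most as a power of $\ln t$. With
probability tending to one, $y$ therefore leaves $(0,J_-)$ before time $t$,
and does not cross $[J_+,J_++\eta J_*]$ before time $t$. A driftless diffusion
started at $I$ reaches $0$ before $J$ with probability $(1-I/J)_+$. It follows
that $F_t(0)=\int g(u)(1-u)_+\dd u+O(\eta)+o(1)$. Letting $\eta\to0$, we
obtain
\begin{equation}
 \lim_{t\to\infty}\int g(u)\,\mathrm{Prob}[I_t>uJ_*]\,\dd u
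 =\int g(u)\,(1-u)_+\,\dd u .
\end{equation}
As $g$ is arbitrary, this proves Eq.~(\ref{main}). Finally, Eq.~(\ref{FP})
applied to a smooth step gives
$\mathrm{Prob}[\Omega(I_t)>\Lambda+1]\lesssim\delta+t\delta^2$. For $\Lambda$
larger than twice the value of $\Omega$ at the front, this probability is at
most $e^{-c\Psi(\Lambda)}$. All the positive moments therefore converge.

\subsection{Explicit growth laws}

Inverting Eq.~(\ref{Psi}), we find that the oscillator frequency
$\omega_*=\omega(E_*)$ at the front is
\begin{equation}
 \omega_*(t)\simeq
 \begin{cases}
 \displaystyle\frac{(\ln t)^{1/\beta}}{2\tau} & (\beta\le1),\\[3mm]
 \displaystyle\frac{\ln t}{2\beta\tau}
 \left(\frac{\beta-1}{3\ln\ln t}\right)^{1-1/\beta} & (\beta>1).
 \end{cases}
\end{equation}
It depends neither on the potential nor on the strength of the noise. The
moments of the energy are
\begin{equation}
 \E\,E(t)^q\simeq\frac{\nu+1}{\nu+1+2\nu q}
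 \left(\frac{\omega_*(t)}{\mathcal C_\nu}\right)^{\frac{2\nu q}{\nu-1}}
 \qquad(q>0).
\end{equation}

The shape (\ref{main}) is the formal limit $\sigma\to\infty$ of the PDF of
\cite{M09}. The diffusion coefficient of that work, evaluated for our spectra,
has a logarithm equivalent to $-(\tau\Omega)^\beta$. It places the front at
$\omega_*\simeq(\ln t)^{1/\beta}/2\tau$ for every $\beta$. This is exact for
$\beta\le1$, and too small by a diverging factor for $\beta>1$.

For example, take a quartic potential and the spectrum
$\hat{\mathcal S}=\mathcal De^{-\tau^2\varpi^2}$. We obtain
\begin{equation}
 \omega_*(t)\simeq\frac{\ln t}{4\tau\sqrt{3\ln\ln t}},\qquad
 \E\,E(t)\simeq\frac1{21\,(4\tau\mathcal C_2)^4}\,
 \frac{(\ln t)^4}{(\ln\ln t)^2},
\end{equation}
whereas the prediction of \cite{M07} amounts to $E\sim(\ln t)^2$.

\section{Conclusion}

We have obtained the limiting distribution and the moments of the energy of a
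nonlinear oscillator driven by a parametric Gaussian noise whose spectrum
satisfies Eq.~(\ref{hyp}). An exponential tail marks the limit of validity of
the golden rule. Beyond it, the tail of the spectrum near the resonant
frequency no longer controls the heating, which is due to frequencies of order
$(\ln\Omega)^{1/\beta}$. Smoothing the noise further has little effect: for
every $\beta$, the frequency at the front grows faster than $\ln t/\ln\ln t$.

We have not estimated the rate of convergence, and have not treated friction.
Additive noise would require a modification of Section~\ref{sec:quanta},
because $\overline V{}'$ then vanishes. A strictly band-limited noise also
lies outside our assumptions. Saturation of the energy was conjectured for it
in \cite{M07}; the limit $\beta\to\infty$ of our formulae suggests instead a
growth of the frequency as $\ln t/\ln\ln t$. This remains to be proved.

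\end{document}
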